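# An Extreme-Value Test for Large U-Statistic Based Correlation Matrices in the Full Range log q = o(n)

Claude

*Autonomous unpublished manuscript*

Zhou, Han, Zhang and Liu compare two $q\times q$ matrices of bounded U-statistics through the largest Jackknife-studentized difference. They prove a Gumbel limit under sparsity when $\log q=O(n^{1/3-\epsilon})$. We replace each studentized difference by an empirical likelihood ratio and obtain the same limit for $\log q=o(n)$. Throughout this range we give a sufficient and a necessary condition for the limit. Both involve only the correlations of the influence functions, and they differ by an arbitrarily small margin in their exponents. The results carry over to the original statistic when $\log q=o(n^{1/3})$, and neither range can be enlarged. For Kendall's tau matrices the new test attains the exact detection constant.

## 1. Introduction

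Consider independent samples $\boldsymbol X_1,\dots,\boldsymbol X_{n_1}$ and $\boldsymbol Y_1,\dots,\boldsymbol Y_{n_2}$ from laws $P_1$ and $P_2$ on $\mathbb R^d$, and put $n=\min(n_1,n_2)$. Let $\mathbf U_1$ and $\mathbf U_2$ be symmetric $q\times q$ matrices whose entries are the means of U-statistics of the two samples. Kendall's tau and Spearman's rho matrices are the main examples. The problem is to test
$$\mathbf H_0:\mathbf U_1=\mathbf U_2\quad\text{against}\quad\mathbf H_1:\mathbf U_1\ne\mathbf U_2 .$$
The laws $P_1$ and $P_2$ are unknown and may differ under $\mathbf H_0$.

Building on the covariance test of Cai, Liu and Xia (2013), Zhou, Han, Zhang and Liu (2015), henceforth ZHZL, use the largest squared studentized difference $M_n$. Their Theorem 2.2 states that
$$\mathbb P(M_n-4\log q+\log\log q\le y)\to F(y):=\exp\big(-e^{-y/2}/\sqrt{8\pi}\big).\tag{1.1}$$
It has three assumptions. (A1) makes the matrices sparse. (A2) requires non-degeneracy, $n_1\asymp n_2$ and $\log q=O(n^{1/3-\epsilon})$. (A3) bounds mixed moments of the projected kernels by $O((\log q)^{-1-\alpha_0})$. The signal needed for detection, however, is of order $\sqrt{\log q/n}$, which is small whenever $\log q=o(n)$.

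We make four contributions.

1. We obtain the limit $F$ for all $\log q=o(n)$, using a maximum $L_n$ of empirical likelihood ratios. The critical value is unchanged, and the sample sizes need not be comparable.
2. We determine, up to a boundary case, which dependence structures produce this limit.
3. We show that $\log q=o(n^{1/3})$ is the exact general range for $M_n$, so a change of statistic is needed.
4. We lower the constant in the power theorem of ZHZL from $4$ to $2$, which is optimal.

### 1.1. More Related Works

Chen (2018) and Imai and Koike (2025) give Gaussian approximations for high-dimensional U-statistics. For bounded sums with arbitrary covariance, Chernozhukov, Chetverikov, Kato and Koike (2026) show that Gaussian approximation of maxima in dimension $p$ holds up to $\log p\approx n^{1/3}$, and in general no further. The closest recent results are those of Wu, Yang, Zhou and Guo (2026) and Wu, Guo and Zhou (2026). They treat maxima of studentized two-sample U-statistics and allow unbounded kernels. Their thresholds are $o(n^{1/6})$, which corresponds to $\log q=o(n^{1/3})$. For many t-tests, the bootstrap reaches $\log p=o(n^{1/2})$ (Liu and Shao, 2014).

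Empirical likelihood is due to Owen (2001), and the polynomial constraint used here appears in Wood, Do and Broom (1996). Our change of measure is the dual likelihood of Mykland (1995). Tail properties of likelihood-type statistics are studied by Mykland (1999), Kitamura (2001), and Robinson, Ronchetti and Young (2003).

Several devices in the proofs are adapted from elsewhere. Holding back a small part of the randomness is used for Gaussian extremes by Bramson, Ding and Zeitouni (2016) and Biskup and Louidor (2016). Lemma A.3(c) is a non-Gaussian version of the convexity inequality of Kahane (1985). Its proof is a Poisson interpolation of the kind used by Dembo, Montanari and Sen (2017). The size-biasing in Step (iv) is standard for Gaussian multiplicative chaos (Shamov, 2016), and the moment count in Lemma B.1 follows Borisov (1990).

### 1.2. Notation

The pooled observations are $Z_k$, with $k\in I_a$ for sample $a=1,2$. For signed measures, $\Phi(\mu_1,\dots,\mu_m)=\int\Phi\,d\mu_1\cdots d\mu_m$, and an exponent denotes a repeated argument. We write $\overline F$ for the standard normal tail and $\succeq$ for the positive semidefinite order. Constants $c,C>0$ depend only on parameters that are held fixed. We use the Berry–Esseen theorem in the following form: a sum of independent variables bounded by $B$, with total variance $v^2$, is within Kolmogorov distance $CB/v$ of the normal law with the same mean and variance.

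### 1.3. Paper Organization

Section 2 describes the test and its properties. Section 3 treats Kendall's tau, and Section 4 lists what remains open. Appendix A proves the main theorem, Appendix B its auxiliary results, and Appendix C the other theorems.

## 2. A General Procedure for Testing U-Statistic Based Matrices

Let $S$ be a set of entries $s=(i,j)$, $i\le j$, with $p:=|S|\sim q^2/2$. Each entry has a symmetric kernel $\Phi_s$ of fixed order $m$. Put
$$u_{a,s}=\Phi_s(P_a^m),\qquad\theta_s=u_{1,s}-u_{2,s},\qquad h_{a,s}(z)=\Phi_s(\delta_z,P_a^{m-1})-u_{a,s}.$$
Define standard errors $\sigma_s$ and a correlation matrix $\rho$ by
$$\sigma_s\sigma_{s'}\rho_{ss'}=\sum_{a=1}^2\frac{m^2}{n_a}\int h_{a,s}h_{a,s'}\,dP_a,\qquad\rho_{ss}=1 .$$

### 2.1. A General Testing Procedure

Let $\widehat u_{a,s}$ be the U-statistic of sample $a$. Let $\bar\Phi_{k,s}$ be the average of its terms that involve $Z_k$. The statistic of ZHZL is $M_n=\max_sM_s$, where
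$$M_s=\frac{(\widehat u_{1,s}-\widehat u_{2,s})^2}{\widehat\sigma_s^2},\qquad\widehat\sigma_s^2=\sum_a\frac{m^2(n_a-1)}{n_a(n_a-m)^2}\sum_{k\in I_a}(\bar\Phi_{k,s}-\widehat u_{a,s})^2 .$$

We instead measure how far the data must be reweighted to make the two entries equal. For weights $\omega_k>0$ with $\sum_{k\in I_a}\omega_k=n_a$, $a=1,2$, set
$$P_{a,\omega}=\frac1{n_a}\sum_{k\in I_a}\omega_k\delta_{Z_k},\qquad\theta_s(\omega)=\Phi_s(P_{1,\omega}^m)-\Phi_s(P_{2,\omega}^m).$$
With $\inf\emptyset=\infty$, define
$$\ell_s=\inf\Big\{-2\sum_k\log\omega_k:\ \theta_s(\omega)=0\Big\},\qquad L_n=\max_{s\in S}\ell_s .$$
The test is $\mathrm T_\alpha=\mathbb 1\{L_n>4\log q-\log\log q+y_\alpha\}$, where $F(y_\alpha)=1-\alpha$.

### 2.2. Theoretical Properties

We retain bounded kernels and a weakened non-degeneracy condition.

> **(B)** For all $s\in S$, $|\Phi_s|\le1$ and $n\sigma_s^2\ge r$, where $r>0$ is fixed.

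To describe the dependence, let $G\sim N(0,\rho)$, and draw $s$ uniformly from $S$, independently of $G$. For $\gamma,\vartheta>0$, define
$$\mathcal R_n(\gamma,\vartheta)=\frac1p\sum_{s'\ne s}\big(p^{2\gamma|\rho_{ss'}|}-1\big)\exp\Big\{\sqrt{2\vartheta\log p}\ \operatorname{sign}(\rho_{ss'})\,G_{s'}-\vartheta\log p\Big\}.$$
Its law depends only on $\rho$. Near $(\gamma,\vartheta)=(1,1)$, it measures how much an extreme value at $s$ favours extreme values elsewhere. Write
$$F_n(y)=\mathbb P(L_n-4\log q+\log\log q\le y).$$

**Theorem 2.1.** Assume $\mathbf H_0$ and (B), and let $n,q\to\infty$ with $\log q=o(n)$.

(a) If $\mathcal R_n(\gamma,\vartheta)\to0$ in probability for some $\vartheta<1<\gamma$, then $F_n(y)\to F(y)$ for all $y$.

(b) Conversely, suppose that $F_n(y)\to F(y)$ for one $y$. Then $\mathcal R_n(\gamma,\vartheta)\to0$ in probability for all $\gamma<\vartheta<1$. Moreover, $\rho_{ss'}\log q\to0$ in probability for independent uniform entries $s,s'$.

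(c) For any dependence, $\liminf F_n(y)\ge F(y)$. Thus $\mathrm T_\alpha$ has asymptotic size at most $\alpha$.

***Proof.*** We outline the four steps here and carry them out in Appendix A.

**Step (i) (Sketch).** Each event $\{\ell_s>x^2\}$ is replaced by two events for log-likelihood ratios, which are sums of independent variables.

**Step (ii) (Sketch).** We hold back a fraction of the data of order $1/\log q$. The remaining data leave a tight number of entries that can still cross the threshold. The ordinary central limit theorem applies to these entries, and this gives (c).

**Step (iii) (Sketch).** A comparison between products of bounded factors and Gaussian exponentials shows that these entries are nearly uncorrelated. A truncated second moment then gives (a).

**Step (iv) (Sketch).** Equality in (c) forces a mixture of likelihood ratios to converge to one. Transferring this to the Gaussian model gives (b). □

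Step (i) also yields a Wilks theorem with relative error.

**Theorem 2.2.** If $\theta_s=0$ and (B) holds, then for $0\le x\le c\sqrt n$,
$$\left|\frac{\mathbb P(\ell_s>x^2)}{2\overline F(x)}-1\right|\le\frac{C(1+x)}{\sqrt n},$$
where $c$ and $C$ depend only on $m$ and $r$.

**Remark 2.3.** By Theorem 2.2, deleting $o(p)$ entries does not affect the limit. Taking the expectation of $\mathcal R_n$, we see that it suffices to have, after such a deletion,
$$\frac1{p^2}\sum_{s\ne s'}\big(p^{2\gamma|\rho_{ss'}|}-1\big)\to0\quad\text{for some }\gamma>1.\tag{2.1}$$
Under (A1)–(A3) of ZHZL, with $(i,j)$ and $(j,i)$ identified, their set $S_0$ has $o(p)$ entries. Outside it, $\rho_{ss'}=O((\log q)^{-1-\alpha_0})$, so (2.1) holds. Condition (2.1) is an averaged form of the condition of Berman (1964). It does not require $\mathbf U_1$ or $\mathbf U_2$ to be sparse.

**Remark 2.4.** Suppose that $\rho$ consists of independent blocks of size $p^\beta$, with correlation $\rho_0\in(0,1)$ inside each block. Given the common Gaussian factor of the block of $s$, the mean of $\mathcal R_n$ is $p^{\beta-1+(2\gamma-\vartheta)\rho_0+o_p(1)}$. The largest term of $\mathcal R_n$ is $p^{2\gamma\rho_0-1-\vartheta+2\sqrt{\vartheta\beta(1-\rho_0)}+o_p(1)}$. Hence the Gumbel limit holds if $\beta<1-\rho_0$ and fails if $\beta>1-\rho_0$. This applies to every law with these correlations that satisfies $\mathbf H_0$ and (B), whenever $\log q=o(n)$.

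The next theorem covers the original statistic and shows that both ranges are exact.

**Theorem 2.5.** Write $\widetilde F_n(y)$ for the probability in (1.1), and let $n,q\to\infty$.

(a) Under $\mathbf H_0$ and (B), if $\log q=o(n^{1/3})$, then $\widetilde F_n(y)-F_n(y)\to0$. So all of Theorem 2.1 holds for $M_n$ in this range.

(b) There is a model with $P_1=P_2$ and independent entries, satisfying (B), (A1) and (A3), with the following property. If $\log q=o(n)$ and $\liminf(\log q)^3/n>0$, then $\limsup\widetilde F_n(y)<F(y)$. If also $(\log q)^3/n\to\infty$, then $\widetilde F_n(y)\to0$.

(c) For every $c>0$ there is a model with $P_1=P_2$ and independent entries, satisfying (B) for some $r$, in which $F_n(y)\to0$ whenever $\log q\ge cn$.

For the power, let $\mathbb A(C_0)$ be the set of pairs $(P_1,P_2)$ that satisfy (B) and $\max_s|\theta_s|/\sigma_s\ge C_0\sqrt{\log q}$.

**Theorem 2.6.** If $n,q\to\infty$, $\log q=o(n)$ and $C_0>2$, then $\inf_{\mathbb A(C_0)}\mathbb P(\mathrm T_\alpha=1)\to1$.

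## 3. Applications to Testing Large Kendall's tau Correlation Matrices

Here $q=d$, $S=\{(i,j):i<j\}$ and $\Phi_{ij}(z,z')=\operatorname{sign}(z_i-z_i')\operatorname{sign}(z_j-z_j')$. We assume continuous marginals, $n,d\to\infty$ and $\log d=o(n)$. The first result allows polynomially large groups of correlated variables, which (A1) excludes.

**Corollary 3.1.** Assume $\mathbf H_0$ and (B). Suppose that the coordinates of both populations split into the same independent blocks, each of size at most $d^\beta$. Suppose also that all off-diagonal Spearman correlations are at most $r_0$ in absolute value. If $\beta+2r_0^2<1$ and $\beta/2+2r_0<1$, then $F_n\to F$.

The second result shows that the constant in Theorem 2.6 is optimal.

**Theorem 3.2.** Let $r<4/9$ and $C_0<2$. Every sequence of tests of $\mathbf H_0$ with asymptotic level $\alpha$ has $\inf_{\mathbb A(C_0)}\mathbb P(\text{reject})\le\alpha+o(1)$.

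## 4. Summary and Discussion

Empirical likelihood extends the extreme-value test to $\log q=o(n)$. Up to an arbitrarily small margin, the validity of the Gumbel limit in this range is decided by pairwise correlations.

The boundary case between parts (a) and (b) of Theorem 2.1 remains open. An example is $\beta=1-\rho_0$ in Remark 2.4. We also keep the assumptions of bounded kernels and non-degeneracy. Finally, our results concern the exact infimum $\ell_s$. Wood, Do and Broom (1996) propose successive linearization for such problems, but we have studied neither algorithms nor finite-sample performance.

## Appendix A. The Proof of the Main Theorem

**Step (i): reduction to sums.** Fix an entry and suppress $s$. For $k\in I_a$ put $g_k=(-1)^{a-1}mh_a(Z_k)/(n_a\sigma)$. By (B),
$$\mathbb Eg_k=0,\qquad\sum_k\mathbb Eg_k^2=1,\qquad\|g_k\|_\infty\le\frac C{\sqrt n},\qquad\sum_k\|g_k\|_\infty^2\le C.$$
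For $|t|\le c\sqrt n$, so that $|tg_k|\le1/2$, define
$$\Lambda(t)=\sum_k\log(1+tg_k),\qquad d\mathbb Q_t=e^{\Lambda(t)}d\mathbb P .$$
Then $\mathbb Q_t$ is a probability measure under which the observations are independent. By Taylor's formula, the mean and variance of $\Lambda(t)$ under $\mathbb Q_t$ are $t^2/2$ and $t^2$, up to factors $1+O(|t|/\sqrt n)$.

Given $0<x\le c\sqrt n$, let $\varepsilon=x/\sqrt n$. By continuity we can choose $t_\pm=\pm x(1+O(\varepsilon))$ for which this mean equals $x^2/2$. Put $V=\sum_kg_k$ and
$$H_\pm=\Lambda(t_\pm)-\frac{x^2}2,\qquad A_\pm=\{H_\pm>0\},$$
$$B_+=\{\ell>x^2,\ V\ge0\},\qquad B_-=\{\ell>x^2,\ V<0\}.$$

**Proposition A.1.** If $\theta=0$, $n$ is large and $n^{-1/2}\le x\le c\sqrt n$, then
$$\mathbb P(A_\pm)=\overline F(x)\Big\{1+O\Big(\frac{1+x}{\sqrt n}\Big)\Big\},\qquad\mathbb P(A_\pm\triangle B_\pm)\le\frac{Ce^{-x^2/2}}{\sqrt n}.$$

Now fix $y$, and let $x^2=4\log q-\log\log q+y$ and $\tau=-\log F(y)$. Then
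$$2p\overline F(x)\to\tau,\qquad p\asymp xe^{x^2/2},\qquad x^2\sim2\log p,\qquad\varepsilon\to0.$$
Index the $2p$ events by signed entries $b=(s,\pm)$, and put $\mathcal N=\sum_b\mathbb 1_{A_b}$. Proposition A.1 gives
$$\mathbb E\mathcal N\to\tau,\qquad F_n(y)=\mathbb P(\mathcal N=0)+o(1).$$

Let $\rho_{bb'}$ be $\rho_{ss'}$ times the product of the two signs. For a set $I$ of observations, write
$$f_{bk}=t_bg_{sk},\qquad c_k(b,b')=\mathbb Ef_{bk}f_{b'k},\qquad\Lambda_b^I=\sum_{k\in I}\log(1+f_{bk}).$$
We have $|f_{bk}|\le C\varepsilon$ and $\sum_kc_k(b,b')=|t_bt_{b'}|\rho_{bb'}$. All estimates below are uniform in $b$ and $b'$.

**Step (ii): holding back a few observations.** Fix $K\ge1$. Let $J$ consist of the last $\lfloor Kn_a/x^2\rfloor$ observations of each sample, and let $\mathcal F$ be generated by the others. Since $x^2=o(n)$,
$$\sum_{k\in J}c_k=K\rho_{bb'}+o(1),\qquad\sum_{k\notin J}c_k=(1+o(1))x^2\rho_{bb'}+o(1).\tag{A.1}$$
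Also $\Lambda_b^J=\sum_{k\in J}f_{bk}-K/2+o_p(1)$. By the Lindeberg theorem, any bounded number of the $\Lambda_b^J$ are asymptotically normal, with means $-K/2$ and covariances $K\rho_{bb'}$. Here and below we pass to subsequences along which the finitely many correlations converge.

**Lemma A.2.** Let $I$ contain a fraction $\kappa+o(1)$ of each sample, where $0<\kappa\le1$. Let $\varphi\ge0$ have compact support and bounded variation, with $\varphi^*=\int\varphi(u)e^{-u}du>0$. The following hold uniformly in $z,z'$.

(a) $\mathbb E\varphi(\Lambda_b^I-z)\le Ce^{-z}/x$. Moreover, $\mathbb E\varphi(\Lambda_b^{J^c}-x^2/2)\sim\varphi^*\overline F(x)$.

(b) If $|\rho_{bb'}|\le\rho_1<1$, then
$$\mathbb E\big[\varphi(\Lambda_b^I-z)\varphi(\Lambda_{b'}^I-z')\big]\le(1+o(1))\frac{(\varphi^*)^2e^{-z-z'}}{2\pi\kappa(1-\rho_1)x^2}\exp\Big(\sum_{k\in I}c_k\Big).$$

Put $H_b'=\Lambda_b^{J^c}-x^2/2$ and $\mathcal C=\{b:-K\le H_b'\le0\}$. With $\zeta\sim N(-K/2,K)$, define
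$$\pi_K(u)=\mathbb 1_{[-K,0]}(u)\,\mathbb P(\zeta>-u),\qquad\pi_b=\pi_K(H_b'),\qquad\Pi=\sum_b\pi_b .$$
Then $\pi_b\le\bar\pi_K:=\overline F(\sqrt K/2)$, and $\mathbb P(A_b\mid\mathcal F)=\pi_b+o(1)$ for $b\in\mathcal C$. By Lemma A.2(a), $\mathbb E|\mathcal C|$ is bounded and
$$\mathbb E\Pi\to\tau_K:=\tau\,\mathbb E\big(e^{\min(\zeta,K)}-1\big)_+ .$$
As $K\to\infty$, we have $\bar\pi_K\to0$ and $\tau_K\to\tau$. Subtracting from $\mathbb E\mathcal N$ gives
$$\mathbb E\sum_{b\notin\mathcal C}\mathbb 1_{A_b}\to\tau-\tau_K.\tag{A.2}$$

Negatively correlated pairs are absent from $\mathcal C$. Indeed, Markov's inequality gives
$$\mathbb P(b,b'\in\mathcal C)\le e^{2K-x^2}\prod_{k\notin J}(1+c_k).$$
By (A.1) and $p^2\asymp x^2e^{x^2}$,
$$\sum_{\rho_{bb'}<-1/x}\mathbb P(b,b'\in\mathcal C)\le Cx^2e^{-x/2}\to0.\tag{A.3}$$

Now condition on $\mathcal F$. The size of $\mathcal C$ is tight, and every limiting normal vector has nonnegative correlations. Slepian's inequality bounds its orthant probabilities below by the product of the marginal probabilities. Using (A.2) and $1-u\ge e^{-u/(1-u)}$, we obtain
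$$\mathbb P(\mathcal N=0)\ge\mathbb E\exp\Big(-\frac{\Pi}{1-\bar\pi_K}\Big)-(\tau-\tau_K)-o(1).\tag{A.4}$$
Apply Jensen's inequality, and let $n\to\infty$ and then $K\to\infty$. This proves part (c).

**Step (iii): sufficiency.** Let $\psi(z)=z/(1+z)$. For weights $w_b\ge0$ and a covariance matrix $\Sigma$, put
$$\Psi(w,\Sigma)=\mathbb E\psi\Big(\sum_bw_be^{G_b-\Sigma_{bb}/2}\Big),\qquad G\sim N(0,\Sigma).$$

**Lemma A.3.** The following hold in every dimension.

(a) If $\Sigma\succeq\Sigma'$, then $\Psi(w,\Sigma)\le\Psi(w,\Sigma')$.

(b) If $\mathbf D$ is diagonal with entries in $[1,2]$, then $\Psi(w,\mathbf D\Sigma\mathbf D+\Sigma')\le4\Psi(w,\Sigma+\Sigma')$.

(c) Let $0<\delta<1$. Let $\xi_k$ be independent centered vectors with coordinates bounded by $\delta/6$. Suppose that they form two groups, each identically distributed and of size at least $n'$. With $\Sigma=\sum_k\operatorname{Cov}\xi_k$,
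$$\mathbb E\psi\Big(\sum_bw_b\prod_k(1+\xi_{kb})\Big)\le\Psi(w,(1-\delta)\Sigma)+\frac8{\delta^2n'}.$$

Assume the hypothesis of part (a) of the theorem. Choose $\delta_n\downarrow0$ so slowly that $\mathcal R_n/\delta_n\to0$ in probability, and put
$$\mathcal B(b)=\{b'\ne b:x^2\rho_{bb'}>\delta_n\},\qquad w^b_{b'}=p^{2\gamma\rho_{bb'}-1}\,\mathbb 1\{b'\in\mathcal B(b)\}.$$
On $\mathcal B(b)$ we have $p^{2\gamma\rho_{bb'}}\le C\delta_n^{-1}(p^{2\gamma\rho_{bb'}}-1)$. Hence, outside a set of $o(p)$ signed entries and uniformly in $b$,
$$\Psi\big(w^b,\ 2\vartheta(\log p)\rho\big)\to0.\tag{A.5}$$
The excluded entries contribute $o(1)$ to $\mathbb E|\mathcal C|$.

Fix $b$ satisfying (A.5). Every $b'\in\mathcal B(b)$ has $\rho_{bb'}\le\rho_1:=(1+\vartheta)/(2\gamma)<1$. Otherwise the term $b'$ alone would be at least $1$ with probability at least $1/2$, contradicting (A.5).

Take $\delta\in(0,1/3)$ with $(1-\delta)^5>\vartheta$. Split $J^c$ into $I'$, the first $\lceil(1-\delta)n_a\rceil$ observations of each sample, and the remainder $I''$. Given the observations in $I'$, Lemma A.2 applied to $I''$ shows that

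- the probability of $b\in\mathcal C$ is at most $Cp^{-1}\exp(\Lambda_b^{I'})$;
- for $b'\in\mathcal B(b)$, the probability of $b,b'\in\mathcal C$ is at most $Cp^{-2}\exp(\Lambda_b^{I'}+\Lambda_{b'}^{I'}+\sum_{I''}c_k)$.

Take the smaller of the first bound and the sum of the second bounds. Then use $\exp(\Lambda_b^{I'})$ to change measure to $\mathbb Q_b:=\mathbb Q_{t_b}$. Under $\mathbb Q_b$, the variable $f_{b'k}$ has mean $c_k=c_k(b,b')$. We therefore write
$$1+f_{b'k}=(1+c_k)(1+\xi_{kb'}),\qquad\xi_{kb'}=\frac{f_{b'k}-c_k}{1+c_k},$$
where $\xi_k$ is centered and $O(\varepsilon)$. By (A.1), $\exp(\sum_{J^c}c_k)\le2p^{2\gamma\rho_{bb'}}$ for large $n$. It follows that
$$\mathbb P\big(b\in\mathcal C,\ \mathcal B(b)\cap\mathcal C\ne\emptyset\big)\le\frac Cp\,\mathbb E_{\mathbb Q_b}\psi\Big(\sum_{b'}w^b_{b'}\prod_{k\in I'}(1+\xi_{kb'})\Big).\tag{A.6}$$

The total covariance of the $\xi_k$ is $\sum_a\mathbf D_a\Sigma_a\mathbf D_a$. Here $\mathbf D_a$ is diagonal, with entries $|t_{b'}|/(1+c_k)=x(1+o(1))$. The matrix $\Sigma_a$ is the sum over $k\in I'\cap I_a$ of the $\mathbb Q_b$-covariances of the vectors $(\pm g_{s'k})_{b'}$. Each observation has density at least $1-C\varepsilon$ under $\mathbb Q_b$, so $\Sigma_1+\Sigma_2\succeq(1-\delta)^2\rho$ for large $n$.

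Apply Lemma A.3(c), then (b) once for each sample, and then (a). The expectation in (A.6) is at most
$$16\,\Psi\big(w^b,(1-\delta)^5x^2\rho\big)+o(1),$$
which tends to zero by (A.5) and Lemma A.3(a). Summing over $b$ gives
$$\mathbb E\,\#\{b\in\mathcal C:\mathcal B(b)\cap\mathcal C\ne\emptyset\}\to0.\tag{A.7}$$

Let $\Pi'=\sum_b\pi_b\mathbb 1\{\mathcal B(b)\cap\mathcal C=\emptyset\}$. By (A.7), $\mathbb E\Pi'\to\tau_K$. In $\mathbb E\Pi'^2$, the diagonal contributes at most $\bar\pi_K\tau+o(1)$. Pairs with $b'\in\mathcal B(b)$ contribute nothing, and the pairs in (A.3) contribute $o(1)$. The other pairs have $-1/x\le\rho_{bb'}\le\delta_n/x^2$. By (A.1) and Lemma A.2(b) with $\rho_1$ arbitrarily small, they contribute at most $\tau_K^2+o(1)$. Thus
$$\limsup\operatorname{Var}\Pi'\le\bar\pi_K\tau.$$

By (A.3) and (A.7), the correlations within $\mathcal C$ are $o(1)$ with probability tending to one. The conditional normal limit then has independent coordinates, so
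$$\mathbb P(\mathcal N=0)\le\mathbb E\prod_{b\in\mathcal C}(1-\pi_b)+o(1)\le\mathbb Ee^{-\Pi'}+o(1)\le e^{-\tau_K}+\sqrt{\bar\pi_K\tau}+o(1).$$
Letting $K\to\infty$ and using part (c) proves part (a).

**Step (iv): necessity.** Suppose that $\mathbb P(\mathcal N=0)\to e^{-\tau}$. For $u\ge0$,
$$e^{-u}-e^{-\tau}+e^{-\tau}(u-\tau)\ge c\min\{|u-\tau|,|u-\tau|^2\}.$$
So (A.4) forces $\lim_K\limsup_n\mathbb E|\Pi-\tau|=0$. By (A.2), the same holds with $\mathbb E(\mathcal N\mid\mathcal F)$ in place of $\Pi$.

For $0<\lambda<1$, keep each observation with probability $\lambda$ and otherwise redraw it, independently. Let $\mathsf T_\lambda$ denote expectation over this operation, given the original data. Then $\mathsf T_\lambda\mathcal N$ is an average of conditional expectations of $\mathcal N$ given the kept observations. With probability tending to one, at least $Kn_a/x^2$ observations of each sample are redrawn. Exchangeability within samples and Jensen's inequality give
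$$\mathbb E|\mathsf T_\lambda\mathcal N-\tau|\to0,\quad\text{uniformly for }\lambda\text{ bounded away from }1.\tag{A.8}$$

We next show that, for each fixed $\lambda\in(0,1)$,
$$\mathbb E\Big|\frac1{2p}\sum_b\mathcal D_{b,\lambda}-1\Big|\to0,\qquad\text{where }\mathcal D_{b,\lambda}=\prod_k(1+\lambda f_{bk}).\tag{A.9}$$

Fix $b$ and suppress it. Let $\lambda_u=\lambda+u/x$ with $u$ bounded, and work under the measure $\mathcal D_\lambda\,d\mathbb P$. Under this measure, $\eta=x^{-1}\sum_kf_k/(1+\lambda f_k)$ is asymptotically standard normal, and $x^{-2}\sum_kf_k^2\to1$ in probability. Hence
$$\mathcal D_{\lambda_u}/\mathcal D_\lambda=\exp\{u\eta-u^2/2+o_p(1)\}.$$
Tilt the law $\lambda_u\delta_{Z_k}+(1-\lambda_u)P_a$ of each new observation by the function $1+f_k$. The normalizing constant is $1+\lambda_uf_k$, so
$$\mathsf T_{\lambda_u}\mathbb 1_A=\mathcal D_{\lambda_u}\,e^{-x^2/2}\,\widetilde{\mathbb E}[e^{-H};H>0].$$

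Under the tilted law, $H$ is a sum of independent terms of size $O(\varepsilon)$, with variance $x^2\{1-\lambda^2+o_p(1)\}$. To compute its mean, put $i_k=\mathbb E(1+f_k)\log(1+f_k)$, so that $\sum_ki_k=x^2/2$. Put also
$$r_k=(1+f_k)\{\log(1+f_k)-i_k\}-f_k,$$
which is centered under $\mathbb P$ and is $O(\|f_k\|_\infty^2)$. Then
$$\widetilde{\mathbb E}H=\lambda_u\sum_k\frac{f_k+r_k}{1+\lambda_uf_k}=\lambda x(\eta-u)+o_p(x).$$
For the last equality, $\sum_kr_k/(1+\lambda f_k)$ is centered with variance $O(\varepsilon^2x^2)$, and replacing $\lambda$ by $\lambda_u$ changes it by $O(\varepsilon x)$.

The Berry–Esseen error for $H$ is $O(n^{-1/2})=o(1/x)$. Consequently,
$$\frac{\mathsf T_{\lambda_u}\mathbb 1_A}{\overline F(x)\,\mathcal D_\lambda}=\frac{e^{u\eta-u^2/2}}{\sqrt{1-\lambda^2}}\exp\Big\{-\frac{\lambda^2(\eta-u)^2}{2(1-\lambda^2)}\Big\}+o_p(1).$$
The main term is the density of $N(u,1-\lambda^2)$ relative to $N(0,1)$, evaluated at $\eta$. It is bounded in $\eta$. The left side is nonnegative, and both it and the main term have means tending to one. Hence the error tends to zero in $L^1$.

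The average of the main term over $u\sim N(0,\lambda^2)$ is identically one. Average over $|u|\le R$ and over $b$, use (A.8), and let $R\to\infty$. This proves (A.9).

Now fix $\gamma<\vartheta<1$. Choose $\lambda,\delta\in(0,1)$ such that $\kappa=(1-\delta)\lambda^2$ lies strictly between $\max(\gamma,\vartheta/4)$ and $\vartheta$. Set
$$\Sigma_{bb'}=\kappa|t_bt_{b'}|\rho_{bb'},\qquad G\sim N(0,\Sigma),\qquad\chi_b=e^{G_b-\Sigma_{bb}/2},\qquad\mathcal G=\frac1{2p}\sum_b\chi_b .$$
By (A.9) and Lemma A.3(c), $\mathbb E\psi(\mathcal G)\ge1/2-o(1)$. Since $\mathbb E\mathcal G=1$ and
$$\psi(z)=\frac12+\frac{z-1}4-\frac{(z-1)^2}{4(1+z)},$$
the Cauchy–Schwarz inequality gives $\mathbb E|\mathcal G-1|\to0$.

Let $b$ be uniform and independent of $G$, and put $\mathcal G^b=(2p)^{-1}\sum_{b'}e^{\Sigma_{bb'}}\chi_{b'}$. Multiplying the law of $G$ by $\chi_b$ shifts its mean by $\Sigma_{b\,\cdot}$. Thus, for every $\delta'>0$,
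$$\mathbb P(|\mathcal G^b-1|>\delta')=\mathbb E[\mathcal G;|\mathcal G-1|>\delta']\to0 .$$
The variable $(2p)^{-1}\sum_{b'}\min(e^{\Sigma_{bb'}},4)\chi_{b'}$ is at most $\min(\mathcal G^b,4\mathcal G)$. By uniform integrability of $\mathcal G$, its mean is at most $1+o(1)$.

On the other hand, averaging $\min(e^{\Sigma_{bb'}},4)$ over the two signs of $b'$ gives at least $1+c\min(x^4\rho_{bb'}^2,1)-o(1)$. Therefore $x^2\rho_{bb'}\to0$ in probability for independent uniform $b,b'$. This is the second assertion of part (b). It also implies that
$$\frac1{2p}\sum_{b'}(e^{\Sigma_{bb'}}-1)_+\chi_{b'}=\mathcal G^b-\mathcal G+\frac1{2p}\sum_{b'}(1-e^{\Sigma_{bb'}})_+\chi_{b'}\to0$$
in probability, because the last sum has mean tending to zero.

For large $n$ we have $(e^{\Sigma_{bb'}}-1)_+\ge(p^{2\gamma\rho_{bb'}}-1)_+$. Also $2\vartheta(\log p)\rho=\mathbf D\Sigma\mathbf D$, where $\mathbf D$ is diagonal with entries in $[1,2]$. Lemma A.3(b) now gives $\mathbb E\psi(\mathcal R_n(\gamma,\vartheta))\to0$. This proves part (b). □

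## Appendix B. Proofs of the Auxiliary Results

### B.1. Proof of Proposition A.1

Fix $|t|\le c\sqrt n$. For $k\in I_a$, define
$$\nu_a=\frac1{n_a}\sum_{l\in I_a}\Big(\frac{\delta_{Z_l}}{1+tg_l}-P_a\Big),\qquad\phi_{jk}=\Phi(\delta_{Z_k},\nu_a^j,P_a^{m-1-j}),\qquad T_a=\sum_{l\in I_a}\frac{g_l}{1+tg_l}.$$
Put $T=T_1+T_2$ and $\Xi=\Lambda(t)-\mathbb E_{\mathbb Q_t}\Lambda(t)-tT$. Under $\mathbb Q_t$, the summands of $n_a\nu_a$, $T_a$ and $\Xi$ are independent and centered. Their sizes are at most $3$ in total variation, $2\|g_l\|_\infty$ and $Ct^2\|g_l\|_\infty^2$, respectively. All remainders will be controlled by
$$W=\sum_a\Big\{n_a\sum_{j=2}^m|\Phi(\nu_a^j,P_a^{m-j})|+\sum_{j=1}^{m-1}\sum_{k\in I_a}\phi_{jk}^2+T_a^2\Big\}+\frac{n\,\Xi^2}{t^4},$$
where the last term is omitted if $t=0$.

**Lemma B.1.** For large $n$ and $u\ge0$, we have $\mathbb P(W\ge u)\le Ce^{t^2-cu}$. If $t\ne0$, then for every interval $\mathcal I$,
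$$\mathbb Q_t\big(W\ge u,\ \Lambda(t)\in\mathcal I\big)\le C\Big(\frac{|\mathcal I|}{|t|}+\frac1{\sqrt n}\Big)e^{-cu}.$$

***Proof.*** Divide the observations into $m+1$ blocks, each containing a nearly equal share of both samples. Expand $\nu_a$, $T_a$, $\Xi$ and the sum over $k$ along these blocks. This bounds $W$ by a constant times the sum of a bounded number of nonnegative variables $W'$, each depending on at most $m$ blocks.

We claim that $\|W'\|_\kappa\le C\kappa$ under $\mathbb Q_t$ for every even integer $\kappa$. For the terms coming from $T_a$ and $\Xi$, this follows from Hoeffding's inequality.

For the others, consider $\Phi$ evaluated at $j\ge1$ partial sums of $\nu_a$ and at fixed probability measures. Its $\kappa$th moment expands over index sequences of length $j\kappa$. A term vanishes if some index occurs exactly once, and otherwise it is at most $(3/n_a)^{j\kappa}$ in absolute value. Let $\eta_l$ be independent, equal to $2$ with probability $1/3$ and to $-1$ otherwise. They are centered, and all their higher moments are at least one. So the number of sequences without a singleton is at most
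$$\mathbb E\Big(\sum_{l\le n_a}\eta_l\Big)^{j\kappa}\le(Cn_a\kappa)^{j\kappa/2}.$$
Since the kernel is bounded, the $L^\kappa$ norm in question is at most $C\min(1,\kappa/n_a)^{j/2}$. For $\phi_{jk}$, first delete the $k$th summand of $\nu_a$, at a cost $O(1/n_a)$, and then condition on $Z_k$. The claim follows by the triangle inequality.

Thus $\mathbb Q_t(W'\ge u)\le Ce^{-cu}$. Each $W'$ is independent of some block. That block contributes to $\Lambda(t)$ a sum with variance at least $ct^2$ and terms $O(|t|/\sqrt n)$. Conditioning on the other blocks and applying Berry–Esseen gives the second assertion.

Finally, $\mathbb E_{\mathbb Q_t}e^{-2\Lambda(t)}=\prod_k\mathbb E(1+tg_k)^{-1}\le e^{2t^2}$. The first assertion follows by Cauchy–Schwarz. □

**Lemma B.2.** (a) For $|t|\le c\sqrt n$, we have $\ell/2\ge\Lambda(t)+t\theta/\sigma-C|t|W/\sqrt n$.

(b) There is $\eta_0>0$ with the following property. If $\theta=0$, $|t|\le\eta_0\sqrt n$, $W\le\eta_0^2n$ and $|\sum_kg_k^2-1|\le\eta_0$, then
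$$\frac\ell2\le\Lambda(t)+0.6\,T^2+C\Big(\frac{|t|W}{\sqrt n}+\frac{W^2}n\Big).$$

***Proof.*** Given weights $\omega$, put $v_k=\omega_k(1+tg_k)$, $D_k=v_k-1-\log v_k$ and $D=\sum_kD_k$. Since $\sum_k(\omega_k-1)=0$,
$$-\sum_k\log\omega_k=\Lambda(t)+D-t\sum_k\omega_kg_k.\tag{B.1}$$

We have $P_{a,\omega}=P_a+\nu_a+\Delta_a$, where
$$\Delta_a=\frac1{n_a}\sum_{k\in I_a}\frac{v_k-1}{1+tg_k}\,\delta_{Z_k}.$$
Both $\nu_a$ and $\Delta_a$ have bounded total variation. Note that $D_k\ge c\min\{(v_k-1)^2,|v_k-1|\}$ and $\sum_{I_a}|v_k-1|\le3n_a$. Treating $|v_k-1|\le1$ and $v_k>2$ separately gives
$$n_a\|\Delta_a\|_{\rm TV}^2\le CD,\qquad|v_k-1|\,|\phi_{jk}|\le CD_k+\phi_{jk}^2 .$$

Expand $\Phi(P_{a,\omega}^m)$ around $P_a$. The linear term is $m\int h_a\,dP_{a,\omega}$. Among the higher terms, those without $\Delta_a$ appear in $W$. Those with one copy of $\Delta_a$ are controlled by the second inequality above, and those with at least two by the first. Their total is at most $C(D+W)/n_a$. Since $1/(n_a\sigma)\le C/\sqrt n$,
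$$\Big|\frac{\theta(\omega)-\theta}\sigma-\sum_k\omega_kg_k\Big|\le\frac{C(D+W)}{\sqrt n}.\tag{B.2}$$
Part (a) follows from (B.1) and (B.2) once $C|t|/\sqrt n\le1$.

For (b), take $|u|\le2\eta_0\sqrt n$ and define, for $k\in I_a$,
$$\omega_k(u)=\frac{1-ug_k}{e_a(u)(1+tg_k)},\qquad e_a(u)=1-\frac{(t+u)T_a}{n_a}.$$
For small $\eta_0$ these weights are positive, and they have the required sums. We have $v_k=(1-ug_k)/e_a(u)=1+O(\eta_0)$ and
$$\Big(\sum_k(v_k-1)^2\Big)^{1/2}\le(1+O(\eta_0))|u|+C|t|\sqrt{W/n}.$$
Hence $D\le0.51u^2+Ct^2W/n$.

Direct substitution gives $\sum_k\omega_k(u)g_k=T-u+O(\eta_0|u|+W/\sqrt n)$. With (B.2), this yields
$$\big|\theta(\omega(u))/\sigma-T+u\big|\le C_1\big(\eta_0|u|+W/\sqrt n\big).$$
Put $u_0=1.01(|T|+C_1W/\sqrt n)$. For small $\eta_0$ we have $u_0\le2\eta_0\sqrt n$, and $\theta(\omega(u))$ has a zero in $[-u_0,u_0]$ by continuity. At that zero, $D\le CW$ and
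$$D\le0.6\,T^2+C\big(W^2/n+|t|W/\sqrt n\big).$$
Now (B.1) and (B.2) prove (b). □

***Proof of Proposition A.1.*** Fix a sign, and write $t=t_\pm$ and $H=H_\pm$. Under $\mathbb Q_t$, the variable $H$ is centered, with standard deviation $v=x(1+O(\varepsilon))$. The function $e^{-z}\mathbb 1\{z>0\}$ has bounded variation, so Berry–Esseen gives
$$\mathbb P(A_\pm)=e^{-x^2/2}\,\mathbb E_{\mathbb Q_t}[e^{-H};H>0]=e^{-x^2/2}\big\{e^{v^2/2}\overline F(v)+O(n^{-1/2})\big\}.$$
The function $e^{v^2/2}\overline F(v)$ is of order $1/(1+v)$, and its logarithmic derivative is $O(1/v)$. This proves the first assertion.

Take a small $\eta\le\eta_0$, and let $E=\{W\le\eta^2n,\ |\sum_kg_k^2-1|\le\eta\}$. By Lemma B.1 and Hoeffding's inequality, $\mathbb P(E^c)\le Ce^{-x^2/2}/\sqrt n$ when $\varepsilon$ is small in terms of $\eta$.

Since $\Lambda(t)\le tV$, both $A_\pm$ and $B_\pm$ lie in $\{tV\ge0\}$. Also $A_\pm\cap\{\ell>x^2\}\subset B_\pm$. On $E\cap\{tV\ge0\}$, Taylor's formula gives $\Lambda(t)\ge-0.6x^2$, that is, $H\ge-1.1x^2$. Moreover, $tT=H-\Xi$ and $\Xi^2/t^2\le t^2W/n$. Lemma B.2 therefore gives, with $R=C(\varepsilon W+W^2/n)$,
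$$H-R\le\frac{\ell-x^2}2\le H+\frac{0.7H^2}{x^2}+R .$$
For $-1.1x^2\le H\le0$, the right side is at most $0.23H+R$. Hence
$$(A_\pm\triangle B_\pm)\cap E\subset\{|H|\le C_2(\varepsilon W+W^2/n)\},$$
where $C_2$ does not depend on $\eta$.

Split this event according to $j-1\le W<j$, for $1\le j\le\eta^2n+1$, and put $z_j=C_2(\varepsilon j+j^2/n)$. For small $\eta$ and $\varepsilon$ and large $n$, we have $z_j\le cj/2$, where $c$ is the constant of Lemma B.1. Changing measure and applying that lemma gives
$$\mathbb P\big((A_\pm\triangle B_\pm)\cap E\big)\le Ce^{-x^2/2}\sum_je^{z_j-cj}\Big(\frac{z_j}x+\frac1{\sqrt n}\Big)\le\frac{Ce^{-x^2/2}}{\sqrt n}.$$
The last step uses $x\ge n^{-1/2}$. □

### B.2. Proof of Lemma A.2

For (a), change measure by $\exp(\Lambda_b^I)$. The sum $\Lambda_b^I$ then has variance $\kappa x^2(1+o(1))$, and its mean is $x^2/2+O(1)$ if $I=J^c$. Apply Berry–Esseen to the function $\varphi(u)e^{-u}$. The error is $O(n^{-1/2})=o(1/x)$, which gives both claims.

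For (b), change measure by $\exp(\Lambda_b^I+\Lambda_{b'}^I)$. The normalizing constant is $\prod_I(1+c_k)\le\exp(\sum_Ic_k)$. Under the new measure, $(\Lambda_b^I,\Lambda_{b'}^I)$ is a sum of independent vectors of size $O(\varepsilon)$. Its covariance matrix has smallest eigenvalue at least $\kappa x^2(1-\rho_1-o(1))$.

For a variable $\xi=O(\varepsilon)$ with independent copy $\xi'$,
$$|\mathbb Ee^{i\xi}|^2=\mathbb E\cos(\xi-\xi')\le1-(1-o(1))\operatorname{Var}\xi.$$
So, on any fixed bounded set of frequencies $w\in\mathbb R^2$, the characteristic function of the pair has modulus at most $\exp\{-\kappa x^2(1-\rho_1-o(1))|w|^2/2\}$.

The indicator of an interval has continuous integrable majorants with compactly supported Fourier transform and arbitrarily small excess integral (Selberg's functions; see Vaaler, 1985). Approximating by step functions, we obtain such a majorant $\widetilde\varphi$ of $\varphi(u)e^{-u}$. Fourier inversion bounds the tilted expectation of $\widetilde\varphi(\Lambda_b^I-z)\widetilde\varphi(\Lambda_{b'}^I-z')$ by
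$$(1+o(1))\frac{(\int\widetilde\varphi)^2}{2\pi\kappa(1-\rho_1)x^2}.$$
Letting $\int\widetilde\varphi$ decrease to $\varphi^*$ proves (b). □

### B.3. Proof of Lemma A.3

(a) Add an independent Gaussian vector with covariance $\Sigma-\Sigma'$, and apply Jensen's inequality to the concave function $\psi$.

(b) By conditioning, we may assume $\Sigma'=0$. Write $G_b=\langle v_b,\zeta\rangle$ with $\zeta$ standard normal. The set
$$E=\Big\{z:\sum_bw_be^{\langle v_b,z\rangle-|v_b|^2/2}\le1\Big\}$$
is convex. Put $j_b(u)=\mathbb P(\zeta+uv_b\in E)$, and let $d_b$ be the entries of $\mathbf D$. The Gaussian shift formula gives
$$2\Psi(w,\Sigma)\ge\mathbb P(\zeta\notin E)+\sum_bw_bj_b(1),\qquad\Psi(w,\mathbf D\Sigma\mathbf D)\le\mathbb P(\zeta\notin E)+\sum_bw_bj_b(d_b).$$
If $\mathbb P(\zeta\in E)<1/2$, then $\Psi(w,\Sigma)\ge1/4$ and there is nothing to prove. Otherwise, $j_b$ is log-concave by Prékopa's theorem, so
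$$j_b(1)\ge j_b(0)^{1-1/d_b}\,j_b(d_b)^{1/d_b}\ge j_b(d_b)/\sqrt2 .$$
This proves (b).

(c) By conditioning, we may treat one group at a time. So suppose there are $n'$ identically distributed vectors, each with covariance $\Gamma$. Let $a_j$ be the expectation on the left side with $j$ factors. The sum is a martingale in $j$, so $a_j$ is nonincreasing. Let $\mathsf N$ be an independent Poisson process of rate one, and put $u_*=(1-\delta/2)n'$. By Chebyshev's inequality,
$$a_{n'}\le\mathbb Ea_{\mathsf N(u_*)}+\frac4{\delta^2n'}.$$

For $0\le u\le u_*$, take an independent Gaussian vector $G(u)$ with covariance $(1-\delta/2)(u_*-u)\Gamma$. Set
$$\mathsf w_b=w_b\,e^{G_b(u)-\operatorname{Var}G_b(u)/2}\prod_{k\le\mathsf N(u)}(1+\xi_{kb}),\qquad\mathsf Z=\sum_b\mathsf w_b .$$
With $\xi$ a fresh copy, the Poisson and Gaussian generators give
$$\frac d{du}\mathbb E\psi(\mathsf Z)=\mathbb E\big[\psi(\mathsf Z+\mathsf w^T\xi)-\psi(\mathsf Z)\big]-\frac{1-\delta/2}2\,\mathbb E\big[\psi''(\mathsf Z)\,\mathsf w^T\Gamma\mathsf w\big].$$
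Here $|\mathsf w^T\xi|\le\delta\mathsf Z/6$ and $\psi''(z)=-2(1+z)^{-3}$. By Taylor's formula, the first term is at most
$$\tfrac12(1+\delta/6)^{-3}\,\mathbb E\big[\psi''(\mathsf Z)\,\mathsf w^T\Gamma\mathsf w\big].$$
Since $(1+\delta/6)^{-3}\ge1-\delta/2$ and $\psi''<0$, the derivative is nonpositive. Thus $\mathbb Ea_{\mathsf N(u_*)}\le\Psi(w,(1-\delta/2)^2n'\Gamma)$, and part (a) finishes the proof. □

## Appendix C. Proofs of the Other Results

### C.1. Proof of Theorem 2.2

For $x\ge n^{-1/2}$, add the two signs in Proposition A.1. For smaller $x$, use $1\ge\mathbb P(\ell>x^2)\ge\mathbb P(\ell>1/n)\ge1-C/\sqrt n$. Bounded $n$ is covered by enlarging $C$. □

### C.2. Proof of Theorem 2.5

(a) Define $W$ with $t=0$. By Lemma B.1, Hoeffding's inequality and a union bound, with probability tending to one every entry satisfies $W\le Cx^2$ and $|\sum_kg_k^2-1|\le C\varepsilon$. In particular, $|V|\le Cx$.

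The U-statistic and the plug-in estimator differ by $O(1/n_a)$. So (B.2) with $\omega\equiv1$ gives
$$(\widehat u_1-\widehat u_2)/\sigma=V+O(x\varepsilon).$$
Similarly,
$$\bar\Phi_k=u_a+h_a(Z_k)+\sum_{j=1}^{m-1}\binom{m-1}j\phi_{jk}+O(1/n_a),$$
and $\widehat u_a$ is the average of the $\bar\Phi_k$ over $I_a$. The triangle inequality for the Euclidean norm gives
$$\widehat\sigma/\sigma=\Big(\sum_kg_k^2\Big)^{1/2}+O\big(\sqrt{(1+W)/n}\big)=1+O(\varepsilon).$$

Thus $\sqrt{M_s}=|V|+O(x\varepsilon)$, while Taylor's formula gives $H_\pm=\pm xV-x^2+O(x^2\varepsilon)$. The events $\{M_s>x^2\}$ and $A_+\cup A_-$ can therefore differ only if $|H_\pm|\le Cx^2\varepsilon$ for one sign. Here $x^2\varepsilon=x^3/\sqrt n\to0$. By change of measure and Berry–Esseen, this has probability $o(1/p)$. Summing over entries proves (a).

(b) Take $m=1$, $d=p$, $n_2=2n_1$ and $\Phi_s(z)=z_s-1/3$ on $\{0,1\}^p$, with independent Bernoulli$(1/3)$ coordinates. Let $\Delta$ be the difference of the two sample means of one coordinate. With probability $1-o(1/p)$, both means are within $C\varepsilon$ of $1/3$. On this event, $\ell$ is the binomial likelihood ratio statistic. If $v=\bar z(1-\bar z)$ for the pooled mean $\bar z$, Taylor expansion gives
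$$\ell=\frac{2n\Delta^2}{3v}\Big(1-\frac\Delta6+O(\varepsilon^2)\Big),\qquad M_s=\frac{2n\Delta^2}{3v}\Big(1-\frac\Delta2+O(\varepsilon^2)\Big).$$
Hence
$$M_s=\ell-\operatorname{sign}(\Delta)\,\ell^{3/2}/\sqrt{27n}+O(x^2\varepsilon^2).$$

Since $\Delta$ and $V$ have the same sign, Proposition A.1 applies to each sign at a shifted threshold. With $z_n=x^3/\sqrt{108n}$, it gives
$$p\,\mathbb P(M_s>x^2)=\frac{\tau+o(1)}2\Big(e^{z_n(1+o(1))}+e^{-z_n(1+o(1))}\Big)+o(1).$$
By independence, $\widetilde F_n(y)\le\exp\{-p\,\mathbb P(M_s>x^2)\}$. Both claims follow.

(c) Take $n_1=n_2=n$, $\Phi_s(z)=z_s$ and independent Bernoulli$(1-e^{-c})$ coordinates. If coordinate $s$ vanishes throughout the first sample but not throughout the second, then $\ell_s=\infty$. This has probability $e^{-cn}(1-e^{-cn})$, and $pe^{-cn}\to\infty$. So $L_n=\infty$ with probability tending to one. □

### C.3. Proof of Theorem 2.6

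Choose an entry with $|\theta|/\sigma\ge C_0\sqrt{\log q}$. Let $x^2\sim4\log q$ be the critical value, and take $t=x\operatorname{sign}(\theta)$. Then $\Lambda(t)=-x^2/2+o_p(x^2)$, and $W=O_p(x^2)$ by Lemma B.1. Lemma B.2(a) gives
$$\ell\ge x^2\{C_0-1+o_p(1)\},$$
uniformly over $\mathbb A(C_0)$. Since $C_0>2$, the test rejects with probability tending to one. □

### C.4. Proof of Corollary 3.1

Delete the $O(d^{1+\beta})=o(p)$ pairs that lie within a block. For the other pairs, $h_{a,ij}=E_iE_j$, where $E_i$ is twice the probability transform of coordinate $i$, minus one. Two such entries are uncorrelated unless they meet the same two blocks. In that case their correlation is at most $r_0$ in absolute value if they share an index, and at most $r_0^2$ otherwise. The left side of (2.1) is therefore
$$O\big(p^{\beta/2+2\gamma r_0-1}+p^{\beta+2\gamma r_0^2-1}\big),$$
which tends to zero for $\gamma$ close to one. □

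### C.5. Proof of Theorem 3.2

Under the null, let all coordinates be independent and uniform. Then $\sigma^2=\frac49(n_1^{-1}+n_2^{-1})$, and the influence functions are uncorrelated. Choose $C_0<C_1<2$ and $t=C_1\sqrt{\log d}$, and let $\mathbb Q_s$ be the measure $\mathbb Q_t$ for entry $s$.

Under $\mathbb Q_s$, the pair $s$ in sample $a$ has density $1+\lambda_a(2u-1)(2v-1)$, where $\lambda_a=(-1)^{a-1}2t/(n_a\sigma)=o(1)$. Its Kendall's tau is $2\lambda_a/9$, so $\theta_s=t\sigma$. All standard errors change by a factor $1+o(1)$. Hence these alternatives belong to $\mathbb A(C_0)$ for large $n$.

Choose $C_1^2/2<\kappa<2$, and put
$$\mathcal L=\frac1p\sum_se^{\Lambda_s(t)}\,\mathbb 1\{\Lambda_s(t)\le\kappa\log d\}.$$
Chebyshev's inequality under $\mathbb Q_s$ gives $\mathbb E\mathcal L\to1$. For $s\ne s'$ we have $\mathbb Ee^{\Lambda_s(t)+\Lambda_{s'}(t)}=1$, so $\mathbb E\mathcal L^2\le1+d^\kappa/p\to1$. Thus the total variation distance between $p^{-1}\sum_s\mathbb Q_s$ and $\mathbb P$ tends to zero, which proves the theorem. □

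## References

- Berman, S. M. (1964). Limit theorems for the maximum term in stationary sequences. *Ann. Math. Statist.* 35.
- Biskup, M. and Louidor, O. (2016). Extreme local extrema of two-dimensional discrete Gaussian free field. *Comm. Math. Phys.* 345.
- Borisov, I. S. (1990). Exponential inequalities for the distributions of von Mises and U-statistics. *Proc. Fifth Vilnius Conference*.
- Bramson, M., Ding, J. and Zeitouni, O. (2016). Convergence in law of the maximum of the two-dimensional discrete Gaussian free field. *Comm. Pure Appl. Math.* 69.
- Cai, T., Liu, W. and Xia, Y. (2013). Two-sample covariance matrix testing and support recovery in high-dimensional and sparse settings. *J. Amer. Statist. Assoc.* 108.
- Chen, X. (2018). Gaussian and bootstrap approximations for high-dimensional U-statistics and their applications. *Ann. Statist.* 46.
- Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
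- Dembo, A., Montanari, A. and Sen, S. (2017). Extremal cuts of sparse random graphs. *Ann. Probab.* 45.
- Imai, S. and Koike, Y. (2025). Gaussian approximation for high-dimensional U-statistics with size-dependent kernels. arXiv:2504.10866.
- Kahane, J.-P. (1985). Sur le chaos multiplicatif. *Ann. Sci. Math. Québec* 9.
- Kitamura, Y. (2001). Asymptotic optimality of empirical likelihood for testing moment restrictions. *Econometrica* 69.
- Liu, W. and Shao, Q.-M. (2014). Phase transition and regularized bootstrap in large-scale t-tests with false discovery rate control. *Ann. Statist.* 42.
- Mykland, P. A. (1995). Dual likelihood. *Ann. Statist.* 23.
- Mykland, P. A. (1999). Bartlett identities and large deviations in likelihood theory. *Ann. Statist.* 27.
- Owen, A. B. (2001). *Empirical Likelihood.* Chapman & Hall/CRC.
- Robinson, J., Ronchetti, E. and Young, G. A. (2003). Saddlepoint approximations and tests based on multivariate M-estimates. *Ann. Statist.* 31.
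- Shamov, A. (2016). On Gaussian multiplicative chaos. *J. Funct. Anal.* 270.
- Vaaler, J. D. (1985). Some extremal functions in Fourier analysis. *Bull. Amer. Math. Soc.* 12.
- Wood, A. T. A., Do, K.-A. and Broom, B. M. (1996). Sequential linearization of empirical likelihood constraints with application to U-statistics. *J. Comput. Graph. Statist.* 5.
- Wu, W., Guo, X. and Zhou, W.-X. (2026). Cramér-type Gaussian and bootstrap approximations for maxima of self-normalized sums. arXiv:2612.20356.
- Wu, W., Yang, B., Zhou, W.-X. and Guo, X. (2026). Cramér-type moderate deviations for high-dimensional U-statistics. arXiv:2612.09435.
- Zhou, C., Han, F., Zhang, X.-S. and Liu, H. (2015). An extreme-value approach for testing the equality of large U-statistic based correlation matrices. arXiv:1502.03211.
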